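\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foN}{\mathfrak{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
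\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title{Enriques Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Enriques fourfolds that are covered by hyperk\"ahler fourfolds of the two known
deformation types. There are exactly eight deformation classes and three diffeomorphism types.
Two of the diffeomorphism types are new, and one of them has Picard number one.
The main tool is a criterion for an automorphism of order three on a manifold of Kummer type to be fixed point free.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An \emph{Enriques manifold} is the quotient $Y=X/G$ of a hyperk\"ahler manifold $X$ by a nontrivial finite group acting freely.
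The notion is due to Oguiso and Schr\"oer \cite{Oguiso; Schroeer 2011a}, and independently to
Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{Boissiere; Nieper-Wisskirchen; Sarti 2011}.
The group $G$ is cyclic and acts faithfully on $H^{2,0}(X)$. Its order, the \emph{index}, divides $n+1$, where $\dim(Y)=2n$.

Enriques surfaces form a single deformation class. In dimension four the index is three, and the known
examples are the quotients $\Km^2(E\times F)/G$ of generalized Kummer varieties constructed in the two papers above, together with their flops.
The period theory of \cite{Oguiso; Schroeer 2011b} shows that these quotients form a locally complete family, whose period domain is a disc.
Macr\`i and Mongardi \cite{Macri; Mongardi 2026} recently determined the Enriques manifolds of prime index
whose covering is of $\text{K3}^{[n]}$-type; none of them is a fourfold. They leave the case of Kummer type open.

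In this paper we settle that case in dimension four. The main result is a \emph{Classification Theorem}
(Theorems \ref{classification} and \ref{diffeomorphism}):
\emph{The Enriques fourfolds whose universal covering is of $\text{K3}^{[2]}$-type or of Kummer type form exactly eight deformation classes
and three diffeomorphism types.} If $S\subset H^2(X,\ZZ)$ denotes the invariant lattice and $T$ its orthogonal complement,
the three types are as follows:
$$
\begin{array}{c|c|c|c|c}
\text{type} & S & T & \text{period domain} & \text{deformation classes}\\
\hline
\text{I}   & U\oplus\langle-6\rangle & U^{2}               & \text{disc}    & 4\\
\text{II}  & U\oplus\langle-6\rangle & U\oplus U(3)        & \text{disc}    & 3\\
\text{III} & \langle 2\rangle        & U^{2}\oplus A_2(-1) & 2\text{-ball}  & 1
\end{array}
$$
The known examples have type I. Types II and III are new. The fourfolds of type III have Picard number one, so unlike Enriques
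surfaces they carry no fibration. They are the first members of a series of Enriques manifolds with Picard number one,
in dimensions $4, 40, 76,\ldots$ (Theorem \ref{picard one}). The deformation classes within one type are linked by Mukai flops.
Hence birational Enriques fourfolds need not be deformation equivalent, even if they are diffeomorphic.

Baji \cite{Baji 2026} has announced that every hyperk\"ahler fourfold with $b_2\geq 5$ has one of the two known deformation types;
see also \cite{Fu; Wang; Zheng 2026}. Our proofs do not use this. Granting it, the list contains every Enriques fourfold with $b_2(X)\geq 5$,
in particular every nonrigid one. We do not treat hypothetical coverings with $b_2(X)\leq 4$.

The actions of prime order on the second cohomology of fourfolds of Kummer type were listed by
Mongardi, Tari and Wandel \cite{Mongardi; Tari; Wandel 2015}. However, this action does not decide whether there are fixed points,
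because a group $\Gamma\simeq\FF_3^4$ of \emph{translations} acts trivially on $H^2(X,\ZZ)$.
Our approach is to measure the translation part $\gamma\in\Gamma$ of an automorphism $g$ with the
\emph{commutator pairing} $e_\alpha$ of O'Grady's theta groups \cite{O'Grady 2022}. We prove that a nonsymplectic automorphism of order three on a fourfold of Kummer type
is fixed point free if and only if
$$
e_\alpha(\gamma,g\gamma g^{-1})\neq 1\quad\text{for some }\alpha\in T.
$$
Sufficiency is topological: a fixed point produces an equivariant map from an elliptic curve with $j=0$ into $X$, and its homology class
computes the pairing. Necessity comes from the representation theory of the theta group.
The criterion was suggested by the obstruction in $H^3(G,\CC^\times)$ to letting a group of autoequivalences act on a category
(see \cite{Beckmann; Oberdieck 2023}), but no derived categories will appear.
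The passage from lattices to deformation classes follows the method of
Joumaah \cite{Joumaah 2016} and Boissi\`ere, Camere and Sarti \cite{Boissiere; Camere; Sarti 2019}.

\section{Translations and commutator pairing}
\label{Translations}

Throughout, $\zeta=e^{2\pi\sqrt{-1}/3}$, and $X$ is a hyperk\"ahler manifold of \emph{Kummer type}, that is,
a deformation of $\Km^n(A)\subset\Hilb^{n+1}(A)$ for an abelian surface $A$. We assume that
$$
n+1=3m\quadand 3\nmid m.
$$
Fourfolds are the case $m=1$. By \cite{Beauville 1983}, the Beauville--Bogomolov lattice of $\Km^n(A)$ is
$H^2(A,\ZZ)\oplus\ZZ\delta\simeq U^3\oplus\langle-6m\rangle$, where $2\delta$ is the divisor of nonreduced subschemes.
For any lattice $H$, we write $\bar H$ for the quotient of $H/3H$ by the radical of the induced form.
For $H=H^2(X,\ZZ)$, this is a nondegenerate quadratic space of dimension six over $\FF_3$.

Let $\Aut_0(X)$ be the group of automorphisms acting trivially on $H$. For $\Km^n(A)$ it equals $A[n+1]\rtimes\{\pm1\}$
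by \cite{Boissiere; Nieper-Wisskirchen; Sarti 2011}, and it forms a local system in families by \cite{Hassett; Tschinkel 2013}, Theorem 2.1.
We call its elements outside $A[n+1]$ \emph{inversions}, and write $\Gamma\simeq\FF_3^4$ for its Sylow $3$-subgroup.
This subgroup is normal in $\Aut(X)$. Each inversion has order two and acts on $\Gamma$ by $-1$.

\begin{lemma}
\label{components}
Let $\kappa\in\Gamma$ be nontrivial. Then the fixed locus $X^\kappa$ has $27$ connected components, each with $\chi(\O)=m$.
They are permuted transitively by $\Gamma$, and each inversion preserves exactly one of them. For $m=1$ they are points.
\end{lemma}

\proof
Fixed loci of finite groups form smooth proper families, so we may assume $X=\Km^n(A)$. The $\kappa$-invariant subschemes
are the preimages of the subschemes of length $m$ on $A'=A/\langle\kappa\rangle$. Such a preimage has sum zero if and only if the
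sum on $A'$ lies in $A[3]/\langle\kappa\rangle$. Thus $X^\kappa$ consists of $27$ copies of $\Km^{m-1}(A')$.
An element $\gamma\in\Gamma$ shifts the sum on $A'$ by $m\gamma$, so the components form a torsor under $\Gamma/\langle\kappa\rangle$.
An inversion acts on this torsor as an affine map with linear part $-1$, which has a unique fixed point.
\qed

\medskip
Let $\alpha\in H$. Choose a smooth line bundle with Chern class $\alpha$, and a unitary connection whose Chern form $\eta$ is $\Gamma$-invariant.
Since $X$ is simply connected, each $\gamma\in\Gamma$ lifts to the bundle with connection, uniquely up to a scalar. Commutators of lifts define an
alternating pairing
$$
e_\alpha:\Gamma\times\Gamma\longrightarrow\mu_3(\CC).
$$
By continuity it does not depend on the connection, and it is locally constant in families. It is multiplicative in $\alpha$ and compatible with automorphisms of $X$.
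If $\alpha$ is the class of a holomorphic line bundle, one may use holomorphic lifts instead.

Given $\gamma,\gamma'\in\Gamma$, let $u:\RR^2\ra X$ be a continuous map satisfying $u(s+1,t)=\gamma u(s,t)$ and $u(s,t+1)=\gamma'u(s,t)$.
It factors over the torus $\RR^2/3\ZZ^2$, and thus defines a class $\beta\in H_2(X,\ZZ)$. We have
\begin{equation}
\label{holonomy}
e_\alpha(\gamma,\gamma')=\exp\left(\pm 2\pi\sqrt{-1}\,\langle\alpha,\beta\rangle/9\right),
\end{equation}
with a universal sign. Indeed, we may assume that $u$ is smooth. After pulling back to $\RR^2$, the commutator of the two lifts is the holonomy
around the unit square, and the integral of $u^*\eta$ over this square is $\langle\alpha,\beta\rangle/9$.

The pairing was computed by O'Grady \cite{O'Grady 2022}. We need the result in the following form, and include a short proof.

\begin{proposition}
\label{pluecker}
There is an identification $\Lambda^2\Gamma=\bar H$ such that $e_\alpha(\gamma,\gamma')=\zeta^{(\alpha,\gamma\wedge\gamma')}$.
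It turns the form on $\bar H$ into the wedge product $\Lambda^2\Gamma\times\Lambda^2\Gamma\ra\Lambda^4\Gamma\simeq\FF_3$.
\end{proposition}

\proof
We may assume $X=\Km^n(A)$. Write $\gamma=\lambda/3$ and $\gamma'=\lambda'/3$ with $\lambda,\lambda'\in H_1(A,\ZZ)$.
Choose general points $p_1,\ldots,p_{n+1}\in A$ with sum zero, and set
$$
u(s,t)=\{p_1+x,\ldots,p_n+x,\;p_{n+1}-nx\},\qquad x=(s\lambda+t\lambda')/3.
$$
These points are always distinct, and $u$ is equivariant because $3\mid n+1$. We get $\langle\delta,\beta\rangle=0$, and
$\langle\alpha,\beta\rangle=(n+n^2)\alpha(\lambda,\lambda')$ for $\alpha\in H^2(A,\ZZ)$. Since $(n+n^2)/9=nm/3$ and $3\nmid nm$,
formula (\ref{holonomy}) shows that the pairing is, up to sign, the evaluation between $\bar H=H^2(A,\FF_3)$ and $\Lambda^2A[3]$.
\qed

\medskip
Consequently, the isotropic lines in $\bar H$ correspond to the planes $\Pi\subset\Gamma$. If the image of $\alpha\in H$ spans such a line, then $\Pi$ is the radical of $e_\alpha$.

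\section{Automorphisms without fixed points}
\label{Criterion}

Let $g$ be an automorphism of $X$ that acts on $H^{2,0}(X)$ with order three. We write $\tau=(g^{-1})^*$ for its action on $H$,
and also for its action on $\Gamma$ by conjugation, where we use additive notation. Let $S\subset H$ be the invariant lattice and
$T=S^\perp=\ker(1+\tau+\tau^2)$. All classes in $S$ have type $(1,1)$.

\begin{lemma}
\label{decomposition}
Suppose $g^3\in\Gamma$. Then there is an inversion $\iota$ and a decomposition $g=\gamma g_0$ with
$$
\gamma\in\Gamma\quadand g_0\iota=\iota g_0\quadand g_0^3=1.
$$
The decomposition is determined by $\iota$, and for $m=1$ every inversion may be used. We have $g^3=1$ if and only if $(\tau-1)^2\gamma=0$.
For each nontrivial $\kappa\in\Gamma^\tau$, the automorphisms $g_0$ and $\kappa$ have a common fixed point.
\end{lemma}

\proof
The group $\Gamma$ acts freely by conjugation on the set of inversions, with $m^4$ orbits. Since $g^3\in\Gamma$ and $3\nmid m$, one orbit is stable under $g$.
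For $\iota$ in this orbit, there is a unique $g_0\in\Gamma g$ commuting with $\iota$. The element $g_0^3\in\Gamma$ commutes with $\iota$, so it is trivial.
It follows that $g^3=(1+\tau+\tau^2)\gamma=(\tau-1)^2\gamma$.

Finally, $g_0$ preserves the component of $X^\kappa$ singled out by $\iota$ in Lemma \ref{components}. It cannot act freely there, because $\chi(\O)=m$ is prime to three.
\qed

\medskip
Since $\Gamma^\tau\neq0$, the automorphism $g_0$ always has a fixed point. Now suppose $g^3=1$, choose a decomposition as above, and define
$$
b(g,\iota)=\gamma\wedge\tau\gamma\in\Lambda^2\Gamma=\bar H.
$$
This vector is isotropic and $\tau$-invariant. The central result of this section is:

\begin{theorem}
\label{criterion}
If $b(g,\iota)$ is not orthogonal to $T$, then $g$ has no fixed point. For $\dim(X)=4$, the converse holds as well.
\end{theorem}

\proof
Suppose that $g$ has a fixed point. Then each of
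$$
g_0\quadand \gamma g_0=g\quadand \gamma^{-1}g_0=\iota g\iota
$$
has a fixed point. Let $\shE=\ZZ[\zeta]$, and consider the crystallographic group $\shE\rtimes\mu_3(\CC)$ acting on $\CC$.
Since $(1+\tau+\tau^2)\gamma=0$, there is a homomorphism from this group to $\Aut(X)$ that sends the translation by $1$ to $\gamma$, and the rotation by $\zeta$ to $g_0$.

The points with nontrivial stabilizer are the vertices of an equilateral triangulation of $\CC$, and the group acts freely on the edges and triangles.
The stabilizers of the vertices are conjugate to the groups generated by $z\mapsto\zeta z+a$ with $a=0,1,-1$, and these three rotations map to the three automorphisms above.
So there is an equivariant map from the set of vertices to $X$. It extends to an equivariant map $u:\CC\ra X$, because $X$ is connected and simply connected.

Let $\beta\in H_2(X,\ZZ)$ be the class of the resulting map $\CC/3\shE\ra X$. The rotation preserves the orientation, so $\beta$ is invariant under $g_0$.
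Hence $\langle\alpha,\beta\rangle=0$ for all $\alpha\in T$. By (\ref{holonomy}) we have $e_\alpha(\gamma,\tau\gamma)=1$, which proves the first assertion.

Now let $\dim(X)=4$, and suppose that $b=b(g,\iota)$ is orthogonal to $T$. If $b=0$ then $\gamma\in\Gamma^\tau$, and
$g$ has a fixed point by Lemma \ref{decomposition}. So we may assume that $\gamma$ and $\tau\gamma$ span a plane $\Pi\subset\Gamma$.

First we lift $b$ to $S$. Choose any lift $x\in H$. The functional $(x,-):H\ra\FF_3$ factors over the free abelian group $H/T$, so it lifts to a functional
$H/T\ra\ZZ$. This is a $\tau$-invariant element of the dual lattice $H^*$, of the form $x+3y$ with $y\in H^*$. Since $6H^*\subset H$, the vector
$4x+12y$ lies in $S$, and its image in $\bar H$ is $b$. Let $\shL$ be the corresponding line bundle. It has square $6k$ for some integer $k$, and the radical of
its commutator pairing is $\Pi$. The Riemann--Roch formula for Kummer type \cite{Britze; Nieper 2001} gives
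$$
\chi(\shL)=3\binom{3k+2}{2}=3(1+9c),\qquad c=k(k+1)/2.
$$
Note that $c\not\equiv2$ modulo $3$. Let $\shG$ be the group of all lifts to $\shL$ of the elements of $P=\Gamma\rtimes\langle g_0\rangle$, and let
$\shH\subset\shG$ be the preimage of $\Gamma$. We only consider representations on which the central subgroup $\CC^\times$ acts by scalar multiplication.
By the holomorphic Lefschetz formula, it suffices to show that a lift of $g$ has nonzero trace on the virtual representation
$$
W=\sum(-1)^iH^i(X,\shL).
$$

Each $x\in\Gamma$ has a unique lift $\tilde x$ that satisfies $\tilde x^3=1$ and is inverted under conjugation with a lift of $\iota$.
Since $g_0$ commutes with $\iota$, conjugation with a lift $\tilde g_0$ permutes these elements. For $\kappa\in\Pi$, the lift $\tilde\kappa$ is central in $\shH$,
and $\tilde\kappa\tilde x$ is the distinguished lift of $\kappa+x$. By the Stone--von Neumann Theorem, $\shH$ has exactly one irreducible representation $V_\psi$ for each character $\psi$ of $\Pi$, and it has dimension three.

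Let $\kappa\in\Pi$ be nontrivial. Then $\tilde\kappa$ acts trivially on the fiber of $\shL$ over the $\iota$-fixed point of $X^\kappa$, because it acts there like its inverse.
Being central in $\shH$, it acts trivially over all $27$ fixed points. The tangent eigenvalues of the symplectic automorphism $\kappa$ at these isolated points are
$\zeta,\zeta,\bar\zeta,\bar\zeta$. Hence $\tr(\tilde\kappa|W)=27/9=3$. Comparing with $\dim(W)=3(1+9c)$, we obtain
\begin{equation}
\label{multiplicities}
W|_{\shH}=V_1+c\sum_\psi V_\psi.
\end{equation}

The representation $V_1$ is invariant under $\shG$, and $\shG/\shH$ is cyclic, so it extends to a representation $V$ of $\shG$.
The lift $\tilde g=\tilde\gamma\tilde g_0$ acts on $V$ like $\tilde g_0$, because $\gamma\in\Pi$. The operators $\tilde x$ with $x\in\Gamma/\Pi$ form a basis of $\End(V)$.
Conjugation with $\tilde g$ permutes this basis and fixes the identity, so it has positive trace. Therefore $\tr(\tilde g|V)\neq0$.

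Let $V'$ be any irreducible representation of $\shG$ with $\tr(\tilde g|V')\neq0$. It is not induced from $\shH$, so it restricts to some $V_\psi$.
Then $\Hom(V,V')$ is a representation of $P$, and its restriction to $\Gamma$ is the sum of the nine characters extending $\psi$.
Since $g$ has nonzero trace on it, one of the nine lines is stable under $g$. Thus $V'\simeq V\otimes\lambda$ for a character $\lambda$ of $P$.

Let $\Psi$ be the group of those characters of $\Pi$ that extend to $P$. The representations $V\otimes\lambda$ are precisely the irreducible representations of $\shG$ containing some $V_\psi$ with $\psi\in\Psi$.
By (\ref{multiplicities}), their multiplicities in $W$ add up to $1+c|\Psi|$. Each $\lambda(g)$ is a third root of unity, so
$$
\tr(\tilde g|W)/\tr(\tilde g|V)\equiv1+c|\Psi|\quad\text{modulo }(1-\zeta)\shE.
$$
The right hand side is prime to three, because $|\Psi|$ is a power of three and $c\not\equiv2$. So $\tr(\tilde g|W)\neq 0$.
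\qed

\medskip
To apply the theorem, we have to know which vectors $b$ occur. The $\tau$-invariant isotropic lines in $\bar H$ correspond to the $\tau$-stable planes $\Pi\subset\Gamma$.
Let us call such a line \emph{moving} if $\tau$ acts nontrivially on $\Pi$. In this case we may pick $\gamma\in\Pi\smallsetminus\Pi^\tau$. Then $\gamma g_0$ has order three, and
$b(\gamma g_0,\iota)$ spans the given line. Conversely, every nonzero $b(g,\iota)$ spans a moving line.

\begin{lemma}
\label{moving}
The moving lines have the following description:
\begin{enumerate}
\item If $\tau$ has Jordan type $(2,2,1,1)$ on $\bar H$, then the invariant isotropic vectors form the union of two subspaces of dimension three, which meet in a plane.
The moving lines are the lines in one particular of these subspaces that do not lie in the other.
\item If $\tau$ has Jordan type $(3,1,1,1)$ on $\bar H$, then $\Gamma^\tau=(\tau-1)\Gamma$ is the plane corresponding to $(\tau-1)^2\bar H$. All other invariant isotropic lines are moving.
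\end{enumerate}
\end{lemma}

\proof
The possible Jordan types on $\Gamma$ are $(2,1,1)$, $(2,2)$ and $(3,1)$. They induce the types $(2,2,1,1)$, $(3,1,1,1)$ and $(3,3)$ on $\Lambda^2\Gamma$.
In case (i), a plane is stable if and only if it contains the line $(\tau-1)\Gamma$ or lies in the hyperplane $\Gamma^\tau$, and the assertion follows.
In case (ii), use the formula $(\tau-1)^2(x\wedge y)=2(\tau-1)x\wedge(\tau-1)y$.
\qed

\section{Enriques manifolds with Picard number one}
\label{Picard}

We shall use three lattices on which $\tau$ acts as multiplication by $\zeta$. Set $\theta=\zeta-\bar\zeta$. The first two are $A_2(\pm1)=\shE$, where $z$ has square $\pm2|z|^2$.
The third is $M=\shE^2$, where $(x,y)$ has square
$$
2\det(x,y)=2(\bar xy-x\bar y)/\theta.
$$
We have $M\simeq U^2$, and $\SL_2(\ZZ)$ acts on $M$ by isometries commuting with $\tau$. The Jordan type of $\tau$ on $\bar M=M/3M$ is $(2,2)$.
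The invariants form the totally isotropic plane
$$
N=\theta M/3M,
$$
and $\SL_2(\ZZ)$ is transitive on $N\smallsetminus\{0\}$. The reduction of $A_2(-1)$ is the line $\shE/\theta\shE$ with trivial action. It is spanned by the image of the root $\epsilon=1\in A_2(-1)$.

\begin{theorem}
\label{picard one}
Let $m\geq1$ be an integer all of whose prime factors are congruent to $1$ modulo $3$. Then there is an Enriques manifold of dimension $6m-2$
with index three and Picard number one, whose Kuranishi family has a two-dimensional base.
\end{theorem}

\proof
Consider the lattice $M\oplus A_2(-1)\oplus\ZZ h$ with $h^2=2m$, and let $\tau$ fix $h$. By the assumption on $m$, there is a primitive $z\in A_2(-1)$ of square $-2m$.
Then $z+h$ is isotropic of divisibility one, so $A_2(-1)\oplus\ZZ h\simeq U\oplus\langle-6m\rangle$. Thus our lattice is the Beauville--Bogomolov lattice of Kummer type with $n+1=3m$.

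The $\zeta$-eigenspace of $\tau$ has Hermitian signature $(1,2)$. Choose a very general positive line in it. By the surjectivity of the period map and the projectivity criterion
\cite{Huybrechts 1999}, this line is the period of a marked manifold $X$ of Kummer type with $\NS(X)=\ZZ h$, where $h$ or $-h$ is ample.
The isometry $\tau$ preserves the orientation, has determinant one and acts trivially on the discriminant group. So it is a monodromy operator \cite{Markman 2023}.
It preserves the Hodge structure and an ample class, hence comes from an automorphism of $X$ (\cite{Markman 2011}, Theorem 1.3).
A suitable power of this automorphism still induces $\tau$ and has its cube in $\Gamma$, so Lemma \ref{decomposition} applies.

The Jordan type of $\tau$ on $\bar H$ is $(2,2,1,1)$, and the two subspaces in Lemma \ref{moving} are $N+\FF_3(h\pm\epsilon)$. So there are moving lines, and none of them is
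orthogonal to $\epsilon\in T$. Theorem \ref{criterion} yields a fixed point free automorphism $g$ of order three inducing $\tau$.
The quotient $X/\langle g\rangle$ is projective with $b_2=1$. Its period domain is a ball of dimension two, and the last assertion follows from the
Local Torelli Theorem (\cite{Oguiso; Schroeer 2011b}, Theorem 2.4).
\qed

\section{Lattices and periods in dimension four}
\label{Lattices}

From now on $n=2$, and $L=U^3\oplus\langle-6\rangle$. We consider isometries $\tau\in\Or(L)$ of order three whose invariant lattice $S$ has signature $(1,*)$, and write $T=S^\perp$.
Let $R$ be the lattice with basis $w_1,w_2,w_3$, where $w_i^2=0$ and $(w_i,w_j)=-1$ for $i\neq j$, and let $\tau$ permute this basis cyclically.
We define three \emph{types}:
$$
\begin{array}{lll}
\text{I}:   & U\oplus\ZZ s\oplus M,        & s^2=-6,\\
\text{II}:  & U\oplus R\oplus A_2(-1),     & s=w_1+w_2+w_3,\\
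\text{III}: & M\oplus A_2(-1)\oplus\ZZ h,  & h^2=2.
\end{array}
$$
Here $\tau$ fixes $s$, $h$ and the standard basis $e,f$ of $U$. Each of the three lattices is isometric to $L$, since
$R\simeq U\oplus\langle2\rangle$ and $A_2(-1)\oplus\langle2\rangle\simeq U\oplus\langle-6\rangle$.
For types I and II we have $S=U\oplus\ZZ s$ with $s^2=-6$.

\begin{proposition}
\label{three types}
If $T\neq(1-\tau)L$, then $\tau$ is conjugate in $\Or(L)$ to one of the three types.
This applies to every fixed point free automorphism of order three on a fourfold of Kummer type.
\end{proposition}

\proof
Write $L=v^\perp\subset U^4$ with $v^2=6$. Since $\tau$ acts trivially on $L^*/L=\ZZ/6\ZZ$, it extends to $U^4$, fixing $v$. Let $I\subset U^4$ be the invariant lattice.
By \cite{Mongardi; Tari; Wandel 2015}, Section 2.3, the pair $(I,T)$ is one of
$$
(U^2,U^2),\quad (U\oplus U(3),U\oplus U(3)),\quad (A_2,U^2\oplus A_2(-1)),\quad (U^2\oplus A_2(-1),A_2).
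$$
In each case $T$ is indefinite or of rank two, and $\shE$ has class number one. So the pair determines the conjugacy class of $\tau$ in $\Or(U^4)$, by
\cite{Brandhorst; Cattaneo 2023}, Theorem 1.2. In particular, $T$ with its action is $M$, $A_2\oplus A_2(-1)$, $M\oplus A_2(-1)$ or $A_2$, respectively.
Sign changes on the summands induce all isometries of the discriminant form of $T$. Hence every isometry of $I$ extends to an isometry of $U^4$ commuting with $\tau$, and it remains to
examine the $\Or(I)$-orbit of $v$. The divisibility of $v$ in $I$ is $1$ or $3$.

In the second and fourth case, $(1-\tau)U^4=(1-\tau)T^*$ is contained in $T$ and has the same index in $T^*$, so it equals $T$.
If $v$ has divisibility one, then $U^4=L+I$, and thus $T=(1-\tau)L$. In the fourth case divisibility three is impossible, because $(v/3)^2=2/3$, whereas the nonzero elements of $I^*/I$
have square $-2/3$ modulo $2\ZZ$.

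Each remaining possibility is a single orbit. For $I=A_2$ this is clear. For $I=U^2$ it follows from the Smith normal form, if we view $U^2$ as the integral $2\times 2$-matrices with the form $2\det$.
For $I=U\oplus U(3)$ and divisibility three, the vector $v/3$ has square two in $I^*(3)\simeq U\oplus U(3)$. View this lattice as the matrices whose lower left entry is divisible by three.
The vectors of square two then form the group $\Gamma_0(3)$, which acts transitively on itself by isometries.
So there are at most three conjugacy classes with $T\neq(1-\tau)L$. The three types have this property, and they are nonisomorphic even as $\ZZ[\tau]$-modules.

If $T=(1-\tau)L$, then all invariant vectors of $\bar L$ are orthogonal to $T$. So the last assertion follows from Theorem \ref{criterion}.
\qed

\medskip
Next we collect the required facts on moduli. Fix a connected component $\foM$ of the moduli space of fourfolds of Kummer type with a marking $\phi:H^2(X,\ZZ)\ra L$.
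It determines an orientation on the positive $3$-spaces in $L_\RR$. For $a\in\Or(L)$, let $\nu(a)=\pm1$ be the product of $\det(a)$ with the sign by which $a$ acts on $L^*/L$.
A \emph{wall class} is a vector in $L$ of square $-6$ and divisibility $2$, $3$ or $6$.
\begin{enumerate}
\item The stabilizer $\Mon\subset\Or(L)$ of $\foM$ consists of the orientation preserving isometries with $\nu=1$ (\cite{Markman 2023}, \cite{Mongardi 2016}).
\item The K\"ahler cone is a connected component of the positive cone with the hyperplanes orthogonal to the wall classes of type $(1,1)$ removed.
Wall classes of divisibility two correspond to small contractions (\cite{Yoshioka 2016}; see \cite{Mongardi; Tari; Wandel 2015}, Section 1.2).
\item The period map on $\foM$ is a surjective local isomorphism, and the points in a fiber correspond bijectively, via their K\"ahler cones, to the connected components in (ii).
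A Hodge isometry in $\Mon$ that fixes a K\"ahler class comes from an automorphism (\cite{Huybrechts 1999}, \cite{Verbitsky 2013}, and \cite{Markman 2011}, Theorems 1.3 and 5.16).
\end{enumerate}

Let $\tau$ have one of the three types. Having odd order, it lies in $\Mon$. As in \cite{Oguiso; Schroeer 2011b}, its period domain is the ball
$$
\shD_\tau=\left\{[\sigma]\in\PP(L_\CC)\mid\tau\sigma=\zeta\sigma\quadand(\sigma,\bar\sigma)>0\right\}.
$$
Together with the orientation, it singles out one half of the cone $\{x\in S_\RR\mid x^2>0\}$. Remove from this half the hyperplanes orthogonal to the wall classes lying in $S$,
and call the connected components of the remainder \emph{chambers}. For a chamber $\shC$, let $\foM(\tau,\shC)\subset\foM$ be the set of marked manifolds with period in $\shD_\tau$ whose K\"ahler cone meets $\shC$.
It is open in the preimage of $\shD_\tau$. By (iii), the isometry $\tau$ comes from an automorphism on each of its members.

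\begin{lemma}
\label{connected}
The space $\foM(\tau,\shC)$ is nonempty and connected.
\end{lemma}

\proof
The hyperplanes $t^\perp$ with $t\in T^*$ and $-6\leq t^2<0$ are locally finite in $\shD_\tau$, so their complement $\shD'$ is open, dense and connected.
Let $D\notin S$ be a wall class orthogonal to a point of $\shD'$, and write $D=D_S+D_T\in S^*\oplus T^*$. Then $D_T^2$ is negative, hence less than $-6$.
So $D_S^2>0$, and $D^\perp$ misses $\shC$. By (ii) and (iii), exactly one point of $\foM(\tau,\shC)$ lies over each point of $\shD'$.
Since the period map is a local isomorphism, these points form a dense connected subset.
\qed

\section{Deformation classes}
\label{Deformation}

Let $Y$ be an Enriques fourfold whose universal covering $X$ is of Kummer type. Let $g\in\pi_1(Y)$ be the generator acting by $\zeta$ on $H^{2,0}(X)$, and choose a marking in $\foM$.
This gives an isometry $\tau$, whose type we call the \emph{type} of $Y$, and a chamber $\shC$ containing the invariant K\"ahler classes.
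The $\Mon$-orbit of $(\tau,\shC)$ depends only on the deformation class of $Y$. We shall count these orbits, and then show that they are a complete invariant.

\begin{proposition}
\label{chambers}
The number of $\Mon$-orbits of pairs $(\tau,\shC)$ is four for type {\rm I}, three for type {\rm II}, and one for type {\rm III}.
\end{proposition}

\proof
The centralizer of $\tau$ in $\Or(L)$ contains $-1$, which reverses the orientation and has $\nu=1$. It also contains an orientation preserving element with $\nu=-1$, namely the
reflection in $e-f$ for type I, and the sign change on $A_2(-1)$ otherwise. Hence each type is a single $\Mon$-conjugacy class, and we have to count
the orbits of chambers under the centralizer $Z\subset\Mon$ of $\tau$. For type III there is only one chamber.

For the other two types, write $x=ae+bf-cs\in S_\RR$. After a global sign change, we may assume that the chambers lie in the half with $a,b>0$.
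Let $\Or^+(S)$ be the group of isometries preserving it. The reflections $r_1,r_2,r_3$ in
$$
e-f\quadand s\quadand 3f-s
$$
are integral, and their mirrors bound the hyperbolic triangle $\Delta=\{b\geq a\geq2c\geq0\}$. Its angles are $\pi/2,\pi/6,0$, so it is a fundamental domain for the group they generate.
This group is all of $\Or^+(S)$. Indeed, it moves each rational isotropic ray to the only cusp $f$ of $\Delta$. An isometry fixing $f$ is determined by the image of $s$, which lies in $\pm s+6\ZZ f$,
and so it belongs to $\langle r_2,r_3\rangle$.

The divisibility in $L$ of a primitive vector $ae+bf-cs$ is $\gcd(a,b,6)$ for type I and $\gcd(a,b,2)$ for type II. In both cases the set of wall classes in $S$ is stable under $\Or^+(S)$.
The mirror of $r_1$ is never a wall, the mirror of $r_2$ always is, and the mirror of $r_3$ is a wall only for type I.

We now find the walls meeting the interior of $\Delta$. Wall classes of divisibility $3$ or $6$ define reflections in $\Or^+(S)$ and do not contribute. Up to sign, the others have the form
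$$
D=2ie+2jf-ks,\qquad 4ij=3(k^2-1),\quad k>0\text{ odd},
$$
and $(x,D)=2ib+2ja-6kc$. If $i,j\leq0$, this is negative on the interior of $\Delta$. Otherwise $i,j\geq 0$, and it is at least $(4(i+j)-6k)c$.
For $k\geq3$ we have $i+j\geq\sqrt{3(k^2-1)}>3k/2$. So only $k=i+j=1$ remains, which gives the two walls $a=3c$ and $b=3c$. They cut $\Delta$ into three triangles
$$
\Delta_1=\{a\geq3c\}\quadand\Delta_2=\{a\leq3c\leq b\}\quadand\Delta_3=\{b\leq3c\}.
$$
The sides of these triangles on the boundary of $\Delta$ lie on the mirrors of $r_1,r_2$ for $\Delta_1$, of $r_3$ for $\Delta_2$, and of $r_1,r_3$ for $\Delta_3$.
The chamber $\shC_i$ containing the interior of $\Delta_i$ is obtained by reflecting repeatedly in those sides that are not walls.
So $\shC_1,\shC_2,\shC_3$ represent the $\Or^+(S)$-orbits of chambers, and their stabilizers are:
\begin{equation}
\label{stabilizers}
\begin{array}{c|ccc}
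 & \shC_1 & \shC_2 & \shC_3\\
\hline
\text{I}  & \langle r_1\rangle & 1                  & \langle r_1\rangle\\
\text{II} & \langle r_1\rangle & \langle r_3\rangle & \langle r_1,r_3\rangle
\end{array}
\end{equation}

It remains to determine the image of $Z$ in $\Or^+(S)$. The isometries of $T$ commuting with $\tau$ lie in a unitary group, so they preserve the orientation and have determinant one.
For type I we have $L=S\oplus T$, and the image is the kernel of $\nu$. It has index two and does not contain $r_1$. So the orbits are represented by $\shC_1,\shC_2,r_1\shC_2,\shC_3$.

For type II, the lattice $U\oplus R$ is obtained from $S\oplus A_2$ by gluing the $3$-parts of the discriminant groups. So each $r\in\Or^+(S)$ extends to $U\oplus R$, acting by a sign on $A_2$.
Letting it act by $\det(r)$ on the summand $A_2(-1)$, we obtain an element $\hat r\in Z$. Hence there are three orbits.
\qed

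\begin{proposition}
\label{complete invariant}
Each pair $(\tau,\shC)$ comes from exactly one deformation class of Enriques fourfolds.
\end{proposition}

\proof
Consider triples $(X,\phi,g)$, where $(X,\phi)\in\foM(\tau,\shC)$ and $g$ is a fixed point free automorphism of order three inducing $\tau$, taken up to conjugation by $\Aut_0(X)$.
The automorphisms inducing $\tau$ extend over the part of the Kuranishi family with periods in $\shD_\tau$, and their orders and the emptiness of their fixed loci are locally constant.
So the triples form a finite covering $\foN\ra\foM(\tau,\shC)$, and the points in one connected component of $\foN$ give deformation equivalent Enriques fourfolds.
The stabilizer $Z_\shC\subset Z$ of $\shC$ acts on $\foN$ by changing the marking. It suffices to show that $\foN$ is nonempty and that $Z_\shC$ permutes its components transitively.

Attach to each triple the set $B(g)$ of lines in $\bar L$ spanned by the vectors $b(g,\iota)$, where $\iota$ runs through the inversions. This set is locally constant on $\foN$.
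We claim that distinct points in a fiber of $\foN\ra\foM(\tau,\shC)$ have disjoint sets. Suppose that $b(g,\iota)$ and $b(g',\iota')$ span the same line, with corresponding plane $\Pi$.
After conjugating $g'$ by an element of $\Gamma$, we have $\iota=\iota'$. Write $g=\gamma g_0$ and $g'=\gamma'g_0'$. The centralizer of $\iota$ in $\Aut_0(X)$ is $\{1,\iota\}$, and $g_0,g_0'$ have order three, so $g_0=g_0'$.
Both $\gamma$ and $\gamma'$ lie in $\Pi\smallsetminus(1-\tau)\Pi$. Hence $\gamma'=\pm\gamma+(1-\tau)x$ for some $x\in\Pi$, and $g'$ is the conjugate of $g$ by $x$ or $x\iota$. This proves the claim.

By Lemma \ref{connected}, the components of $\foN$ therefore correspond to the blocks $B(g)$ of a partition of a set $\shB$ of lines in $\bar L$, compatibly with the action of $Z_\shC$.
By Theorem \ref{criterion}, the set $\shB$ consists of the moving lines that are not orthogonal to $T$. We describe it with Lemma \ref{moving}.

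\emph{Type I.} The two subspaces of invariant isotropic vectors are $N+\FF_3e$ and $N+\FF_3f$. So $\shB$ consists of the eight lines spanned by $e+t$ with $t\in N\smallsetminus\{0\}$, or of the
eight lines spanned by $f+t$. In either case, $\SL_2(\ZZ)\subset Z_\shC$ is transitive on $\shB$.

\emph{Type II.} The Jordan type is $(3,1,1,1)$, with $(\tau-1)^2\bar L=\FF_3s$. The invariant vectors are spanned by $e,f,s,\epsilon$, and such a vector is orthogonal to $T$ if and only if its $\epsilon$-coordinate vanishes.
So $\shB$ consists of the six lines spanned by
$$
\epsilon\pm(e+f)+ks,\qquad k\in\FF_3.
$$
Conjugating $g=\gamma g_0$ by $x\in\Gamma$ while keeping $\iota$ adds $(1-\tau)x\wedge(\tau-1)\gamma$ to $b(g,\iota)$, and this term runs through $\Lambda^2(\Gamma^\tau)=\FF_3s$.
Hence the three lines with a given sign lie in one block. By (\ref{stabilizers}), the group $Z_\shC$ contains $\hat r_1$ or $\hat r_3$. Both send $\epsilon$ to $-\epsilon$ and fix $e+f\in\bar L$ modulo $\FF_3s$.
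So they interchange the two signs.

\emph{Type III.} For one choice of sign, $\shB$ consists of the nine lines spanned by $h\pm\epsilon+t$ with $t\in N$. The group $\SL_2(\ZZ)$ is transitive on those with $t\neq0$.
Now consider the $\shE$-linear map
$$
(x,y,z)\longmapsto(x,\;y+\theta z+\zeta x,\;z+x)
$$
on $T=M\oplus A_2(-1)$. It preserves $\det(x,y)-|z|^2$, because $\det(x,\theta z)=\bar xz+x\bar z$ and $\det(x,\zeta x)=|x|^2$. Being unipotent, it defines an element of $Z=Z_\shC$.
It sends $\epsilon=(0,0,1)$ to $(0,\theta,1)$, and thus moves the line with $t=0$. So $Z_\shC$ is transitive on $\shB$.
\qed

\begin{theorem}
\label{classification}
The Enriques fourfolds whose universal covering is of $\text{K3}^{[2]}$-type or of Kummer type form exactly eight deformation classes:
four of type {\rm I}, three of type {\rm II}, and one of type {\rm III}.
\end{theorem}

\proof
The index is three, and an automorphism of order three on a manifold of $\text{K3}^{[2]}$-type has a fixed point (see \cite{Macri; Mongardi 2026}, Theorem 1.1).
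So the covering is of Kummer type, and we conclude with Propositions \ref{three types}, \ref{chambers} and \ref{complete invariant}.
\qed

\begin{remark}
An automorphism of $\Km^2(A)$ that comes from $A$ fixes the class $\delta$, which has divisibility six. For types II and III the lattice $S$ contains no such primitive class.
So the fourfolds of \cite{Boissiere; Nieper-Wisskirchen; Sarti 2011} and \cite{Oguiso; Schroeer 2011a} have type I.
\end{remark}

\section{Mukai flops and diffeomorphism types}
\label{Flops}

It remains to compare the eight classes as differentiable manifolds. We use a local form of the well-known fact that a Mukai flop disappears under deformation (compare \cite{Huybrechts 1999}).

\begin{lemma}
\label{local flop}
There is a diffeomorphism between $T^*\PP^2$ and its Mukai flop $T^*\check\PP^2$ that agrees with the flop outside a given neighborhood of the zero section.
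\end{lemma}

\proof
The variety of $3\times3$-matrices of rank at most one has two small resolutions $Q^+$ and $Q^-$, obtained by choosing a line containing the image, or a plane contained in the kernel.
The trace gives submersions $Q^\pm\ra\CC$. The zero fibers are the two cotangent bundles, and the other fibers are identified.
Lift the real vector field $\partial/\partial t$ on $\CC$ to $Q^+$ and $Q^-$, so that the lifts agree outside a small neighborhood of the exceptional sets.
On a compact neighborhood of the zero section, flow for a short time in $Q^+$ and back in $Q^-$. The resulting diffeomorphism agrees with the flop near the boundary.
\qed

\begin{theorem}
\label{diffeomorphism}
For two Enriques fourfolds as in Theorem \ref{classification}, the following are equivalent: they have the same type; they are diffeomorphic; they are homotopy equivalent.
\end{theorem}

\proof
The homotopy type of $Y$ determines $H^2(X,\ZZ)$ as a module over $G=\pi_1(Y)$. For the three types, this module is
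$$
\ZZ^3\oplus\shE^2\quadand\ZZ^2\oplus\ZZ[G]\oplus\shE\quadand\ZZ\oplus\shE^3.
$$
The groups $H^1(G,-)$ have order $9$, $3$ and $27$, respectively. So the homotopy type determines the type.

Deformation equivalent manifolds are diffeomorphic. Moreover, the representing chambers in the proof of Proposition \ref{chambers} are linked through sides that lie on walls of divisibility two.
So it suffices to treat two chambers $\shC,\shC'$ sharing such a side. Choose $Y=X/G$ belonging to $(\tau,\shC)$ and very general, so that $\NS(X)=S$ and $\shC$ is the ample cone.
The common side defines a $G$-equivariant small contraction of $X$. By Wierzba and Wi\'sniewski (\cite{Wierzba; Wisniewski 2003}, Theorem 1.1), it contracts finitely many disjoint planes, each having a neighborhood isomorphic to
a neighborhood of the zero section in $T^*\PP^2$, and its flop $\check X$ is the Mukai flop in these planes. The ample cone of $\check X$ is $\shC'$.

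The group $G$ permutes the planes freely, because every automorphism of $\PP^2$ has a fixed point. Hence $G$ acts freely on $\check X$, and $\check Y=\check X/G$ is an Enriques fourfold belonging to $(\tau,\shC')$.
It arises from $Y$ by Mukai flops in disjoint planes. By Lemma \ref{local flop}, it is diffeomorphic to $Y$.
\qed

\begin{remark}
Birational hyperk\"ahler manifolds are deformation equivalent \cite{Huybrechts 1999}. The fourfolds $Y$ and $\check Y$ belonging to $\shC_1$ and $\shC_2$ show that this fails for Enriques manifolds.
They are birational and diffeomorphic, and they have the same periods, but they are not deformation equivalent.
In particular, they do not give nonseparated points of the moduli space, so the statement to this effect in \cite{Oguiso; Schroeer 2011b}, Remark 4.3 needs an additional hypothesis.
The reason is that the class of the flopped lines is $G$-invariant, and so stays algebraic under all deformations of $Y$.
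\end{remark}

\begin{question}
Is there an explicit projective construction of the Enriques fourfolds of type III?
\end{question}

\end{document}
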